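\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indpt}{\perp\!\!\!\perp}
\newcommand{\Pto}{\stackrel{P}{\rightarrow}}
\newcommand{\Dto}{\stackrel{D}{\rightarrow}}

\title{A Short Proof Of The Limit Theorems For The\\ Conditional Ball Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional ball divergence of Banerjee, Bhattacharya, and Ghosh measures the dependence between $X$ and $Y$ given $Z$ without moment conditions. We give a short proof of their main limit theorems: the consistency of its kernel estimate, the pointwise limit laws under the null and the alternative, and the asymptotic normality of the associated $U$-statistic of order 9. We view each statistic as a bounded multilinear form in kernel weighted measures and estimate its arguments in total variation. One inequality then controls every remainder in the pointwise expansion, and another controls every Hoeffding projection of the $U$-statistic. Exact asymptotics are needed only for the leading term. The argument uses no additional assumptions, relaxes the bandwidth condition for asymptotic normality, and shows that the constant 144 in the limiting variance should be 72.
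\end{abstract}

\section{Introduction}

Deciding whether two random vectors are related, once a third has been accounted for, is a basic step in causal discovery, graphical modeling, and variable selection. From $n$ independent copies of $(X,Y,Z)$ one wishes to test
\begin{align}
H_0: X\indpt Y\,|\,Z \quad\text{versus}\quad H_1: X\not\indpt Y\,|\,Z .
\end{align}
For continuous distributions no test has both uniform level and non-trivial power \cite{shah}. The theory of a nonparametric statistic therefore usually consists of a consistency result and a limit law for each fixed smooth distribution.

Many such statistics are obtained by smoothing over the conditioning variables, as in the conditional $U$-statistics of Stute \cite{stute}. Examples are based on characteristic functions \cite{su}, distance correlation \cite{wang}, and the energy distance \cite{yan}. Their null limits are commonly derived from the Hoeffding decomposition and the central limit theorem of Hall \cite{hall}. The calculations are delicate, and Yan, Li, and Zhang \cite{yan} report gaps in some earlier ones.

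Banerjee, Bhattacharya, and Ghosh \cite{bbg} applied this construction to the ball divergence of Pan et al.\ \cite{pan}, obtaining the \emph{conditional ball divergence} (cBD). Their main results on it are consistency, pointwise limit laws, and asymptotic normality of a $U$-statistic of order 9 \cite[Theorems 2.1--2.3]{bbg}. They derive the first two from a theory of conditional $V$-statistics. This rests on five lemmas about expectations of kernel products, the joint convergence of two conditional empirical processes, and a truncated orthogonal expansion that leads to multiple Wiener integrals. For the third, they symmetrize over all nine arguments and find the order of the variance of each projection. They then split the second projection into five kinds of terms, three of which receive their own central limit theorem. We know of no other proof.

In this paper we prove all three theorems from scratch. The observation behind the proof is that the ball divergence is a bounded multilinear form in eight measures. Every term except the leading one can thus be estimated from the sizes of these measures alone. The results are as follows.

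\begin{itemize}
\item In Section \ref{sec:cbd} we write the core function of the ball divergence as a sum of two products, from which its degeneracy and its second projection can be read off (Lemma \ref{lem:core}). We then state the three theorems, numbered as in \cite{bbg}. The most demanding is Theorem \ref{thm:U}. Its proof leaves the $U$-statistic unsymmetrized and bounds all projections at once by the inequality $\E g^2\le \sup|g|\cdot\E|g|$. The same inequality verifies the conditions of Hall's theorem.

\item In Section \ref{sec:bounds} we bound the smoothing bias in total variation (Lemma \ref{lem:bias}). We also show that, in any bounded multilinear form, each estimation error contributes its own rate as a factor (Proposition \ref{prop:local}). Together with a central limit theorem for a single sum, this takes the place of the theory of conditional $V$-statistics, and gives Theorems \ref{thm:cons} and \ref{thm:point} in a few lines.
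\end{itemize}

The ingredients are classical. The use of the Hoeffding decomposition and Hall's theorem follows \cite{bbg}. The moment bound in Proposition \ref{prop:local} adapts the counting argument for von Mises expansions \cite[Section 6.3]{serfling}. Treating a quadratic statistic as a squared Hilbert norm is standard \cite{ebner}, and our projection bound is in the spirit of variance estimates for geometric $U$-statistics \cite{jj,dobler}. The convexity argument in Lemma \ref{lem:bias} goes back to Schwarz \cite{zygmund}. Our contribution is to arrange these so that one second moment, that of the leading term, is all that has to be computed for each limit law. Section \ref{sec:ext} comments on extensions and on the bootstrap theorem of \cite{bbg}. The Appendix contains the remaining proofs.

\section{Conditional Ball Divergence}\label{sec:cbd}

Let $X\in\R^{d_X}$, $Y\in\R^{d_Y}$, $Z\in\R^{d_Z}$ have a joint density. Put $T=(Y,Z)$, $W=(X,T)$, $d_1=d_Y+d_Z$, and $d_2=d_Z$. For $t=(y,z)$ define two measures on $\R^{d_X}$,
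\[
\mu_1^t(\mathrm dx)=p_{X,Y,Z}(x,y,z)\dd x,\qquad \mu_2^t(\mathrm dx)=p_{X,Z}(x,z)\dd x .
\]
Their masses are $p_1(t)=p_{Y,Z}(y,z)$ and $p_2(t)=p_Z(z)$. Thus $P_j^t=\mu_j^t/p_j(t)$ is the law of $X$ given $(Y,Z)=(y,z)$ for $j=1$, and given $Z=z$ for $j=2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the total variation norm, and $C$ for constants that do not depend on $n$.

\begin{definition}[\cite{pan,bbg}]
Let $B(u,v)$ be the closed ball with center $u$ and radius $|u-v|$. The \emph{ball divergence} of two probability measures $P,Q$ is
\[
\Theta^2(P,Q)=\iint \big\{P(B(u,v))-Q(B(u,v))\big\}^2\,\{\mathrm dP(u)\dd P(v)+\mathrm dQ(u)\dd Q(v)\}.
\]
For a bounded measurable weight $a\geq 0$, the cBD is $\zeta_a=\E[\Theta^2(P_1^T,P_2^T)\,a(T)]$.
\end{definition}

\subsection{Consistent Estimation}

Let $W_1,\ldots,W_n$ be independent copies of $W$. Given kernels $K_j$ on $\R^{d_j}$ and bandwidths $h_j$, set $b_j=h_j^{d_j}$ and
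\[
L_1(t,t')=\frac1{b_1}K_1\Big(\frac{t-t'}{h_1}\Big),\qquad L_2(t,t')=\frac1{b_2}K_2\Big(\frac{z-z'}{h_2}\Big).
\]
The estimates of $P_j^t$ and $\zeta_a$ are
\[
\tilde P_j^t=\frac{\sum_{i=1}^n L_j(t,T_i)\,\delta_{X_i}}{\sum_{i=1}^n L_j(t,T_i)},\qquad
\hat\zeta_{a,n}=\frac1n\sum_{i=1}^n\Theta^2(\tilde P_1^{T_i},\tilde P_2^{T_i})\,a(T_i).
\]
If a denominator vanishes, $\tilde P_j^t$ is any fixed probability measure. The following assumptions are in force throughout.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The densities $p_1,p_2$ are bounded. For $f=p_{X,Y,Z}$ with $s=(y,z)$, and for $f=p_{X,Z}$ with $s=z$,
\[
f(x,s+\delta u)=f(x,s)+\delta\langle\nabla_s f(x,s),u\rangle+\delta^2R_\delta(x,s;u)f(x,s),
\]
where $\limsup_{\delta\to0}\int R_\delta(x,s;u)^2f(x,s)\dd x$ is bounded over all $s$ and all unit vectors $u$.
\item\label{A2} $K_1$ and $K_2$ are bounded, even, compactly supported probability densities.
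\item\label{A3} $b_1/b_2\to0$, and for $j=1,2$ we have $nb_j\to\infty$ and $nb_jh_j^4\to0$.
\end{enumerate}

These are implied by the assumptions with the same labels in \cite{bbg}. In particular, \ref{A1} is the `niceness' condition of \cite[Definition 3]{bbg} with its denominators cleared, the form in which it is used there. (It is stated there along every sequence $\delta_n\to0$, which is equivalent because sequences can be interleaved.) Note that \ref{A3} forces $h_j\to0$. We take $n$ so large that $1/n\le b_1\le b_2\le1$.

\begin{thm}\label{thm:cons}
Under \ref{A1}--\ref{A3}, $\hat\zeta_{a,n}\Pto\zeta_a$.
\end{thm}

See Appendix \ref{app:cons} for the proof.

\subsection{Asymptotic Distribution}

We first put the core function of \cite{pan,bbg} in a convenient form. Let
\begin{align}\label{eq:core}
\phi(u_1,\ldots,u_4;v_1,\ldots,v_4)=\chi(B(u_1,u_2))+\chi(B(v_1,v_2)),
\end{align}
where $\chi(B)=\{1_B(u_3)-1_B(v_4)\}\{1_B(u_4)-1_B(v_3)\}$. Multiplying out gives exactly the function $\phi_A+\phi_C$ of \cite[Section 2.2]{bbg}. Let $\phi'$ be the average of $\phi$ over the permutations of the $u$'s and of the $v$'s. For finite signed measures $\alpha_1,\ldots,\alpha_8$ define the multilinear form
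\[
\Phi(\alpha_1,\ldots,\alpha_4;\alpha_5,\ldots,\alpha_8)=\int\phi'\dd\alpha_1\cdots\mathrm d\alpha_8,\qquad\text{so that}\quad |\Phi|\le2\prod_{k=1}^8\|\alpha_k\|.
\]
We write $\alpha^{[k]}$ for $k$ consecutive arguments equal to $\alpha$.

\begin{lemma}\label{lem:core}
Let $P,Q$ be probability measures. Define $\psi(x)\in L^2(P\otimes P)$ by $\psi(x)(u,v)=1_{B(u,v)}(x)-P(B(u,v))$. Then:
\begin{itemize}
\item[\textnormal{(1)}] $\Theta^2(P,Q)=\Phi(P^{[4]};Q^{[4]})$.
\item[\textnormal{(2)}] $\Phi$ vanishes whenever seven of its arguments are multiples of $P$.
\item[\textnormal{(3)}] $\Phi(\delta_x,\delta_{x'},P^{[2]};P^{[4]})=\frac13\langle\psi(x),\psi(x')\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
The two factors of $\chi(B)$ depend on the disjoint pairs $(u_3,v_4)$ and $(u_4,v_3)$, and the balls depend on neither pair. Against $P\otimes Q$ each factor integrates to $P(B)-Q(B)$, which gives (1). In (2), one of the two pairs is integrated against a multiple of $P\otimes P$, which gives zero. For the same reason, only 2 of the 12 placements of $x,x'$ among $u_1,\ldots,u_4$ contribute to (3), namely those filling $u_3$ and $u_4$. Each contributes $2\langle\psi(x),\psi(x')\rangle$.
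\end{proof}

For $t$ with $p_1(t)>0$, put $c(t)=\int K_1^2/p_1(t)$ and
\[
Q_0(x,x';t)=\Phi\big(\delta_x,\delta_{x'},(P_1^t)^{[2]};(P_1^t)^{[4]}\big),\qquad
Q_1(x;t)=\Phi\big(\delta_x,(P_1^t)^{[3]};(P_2^t)^{[4]}\big).
\]

\begin{thm}\label{thm:point}
Assume \ref{A1}--\ref{A3} and fix $t$ with $p_1(t)>0$.
\begin{itemize}
\item[\textnormal{(1)}] Under $H_0$,
\[
nb_1\,\Theta^2(\tilde P_1^t,\tilde P_2^t)\Dto 6\,c(t)\sum_{i\ge1}\lambda_i\eta_i^2,
\]
where the $\eta_i$ are independent $N(0,1)$ variables and the $\lambda_i$ are the eigenvalues of the integral operator on $L^2(P_1^t)$ with kernel $Q_0(\cdot,\cdot\,;t)$.
\item[\textnormal{(2)}] Under $H_1$,
\[
\sqrt{nb_1}\,\big\{\Theta^2(\tilde P_1^t,\tilde P_2^t)-\Theta^2(P_1^t,P_2^t)\big\}\Dto N\big(0,\,16\,c(t)\,\mathrm{Var}_{P_1^t}[Q_1(X;t)]\big).
\]
\end{itemize}
\end{thm}

The proof is in Appendix \ref{app:point}.

\begin{rem}
In \cite{bbg} these limits are written as the Wiener integrals $6\iint Q_0\dd\mathbb G\dd\mathbb G$ and $4\int Q_1\dd\mathbb G$, for a Gaussian process $\mathbb G$ with covariance $c(t)\,\mathrm{Cov}_{P_1^t}$. These have the laws displayed above. The factor $c(t)$ is missing from the last expression in their Theorem 2.2(2), but is present in their Proposition 3.2.
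\end{rem}

We now turn to the averaged statistic. Let $\zeta^*$ be the cBD with weight $a=p_1^4p_2^4$. Put $j(k)=1$ for $1\le k\le4$ and $j(k)=2$ for $5\le k\le8$. For independent copies $W_0,\ldots,W_8$ of $W$, let $\ell_k=L_{j(k)}(T_0,T_k)$ and
\[
\varphi_n(W_0,\ldots,W_8)=\ell_1\cdots\ell_8\;\phi'(X_1,\ldots,X_4;X_5,\ldots,X_8).
\]
The $U$-statistic $\hat\zeta_n^*$ is the average of $\varphi_n(W_{i_0},\ldots,W_{i_8})$ over all ordered 9-tuples of distinct indices in $\{1,\ldots,n\}$.

\begin{thm}\label{thm:U}
Assume \ref{A1}--\ref{A3}.
\begin{itemize}
\item[\textnormal{(1)}] $\zeta^*\ge0$, with equality if and only if $H_0$ holds.
\item[\textnormal{(2)}] $\hat\zeta_n^*\Pto\zeta^*$.
\item[\textnormal{(3)}] If $H_0$ holds and $n^2b_1(h_1+h_2)^8\to0$, then
\[
n\sqrt{b_1}\;\hat\zeta_n^*\Dto N\big(0,\,72\,\mathcal C(K)\,\sigma^2\big),
\]
where $\mathcal C(K)=\int(K_1*K_1)^2$ and
\[
\sigma^2=\iiint Q_0(x,x';t)^2\,p_1(t)^6p_2(t)^8\,\mu_1^t(\mathrm dx)\,\mu_1^t(\mathrm dx')\dd t>0 .
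\]
\end{itemize}
\end{thm}

The proof is in Appendix \ref{app:U}. It shows that, among the $2^9$ terms of the Hoeffding decomposition, only the six indexed by a pair in $\{1,2,3,4\}$ matter under $H_0$, and these six are equal.

\begin{rem}
Part (3) is stated in \cite{bbg} under the conditions $n^2b_1h_1^4\to0$ and $h_2/h_1\to0$, which imply ours. Together with $nb_1\to\infty$, those conditions force $d_1\le3$. Ours can be met whenever $d_1\le7$, by taking $b_j=n^{-\gamma_j}$ with $\gamma_2<\gamma_1<1$ close to 1.
\end{rem}

\begin{rem}
The limiting variance is given in \cite{bbg} as $144\,\mathcal C(K)\sigma^2$, with the same $\mathcal C(K)$ and $\sigma^2$. The six leading terms add up to $\frac{12}{n(n-1)}\sum_{i<i'}H_n(W_i,W_{i'})$ for a degenerate kernel with $b_1\E H_n^2\to\mathcal C(K)\sigma^2$. The sum has $\binom n2$ uncorrelated summands, so the correct constant is $12^2/2=72$.
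\end{rem}

\section{Bounds for Kernel Weighted Measures}\label{sec:bounds}

The two results of this section do not involve balls. Both are proved in Appendix \ref{app:bounds}. The first concerns the smoothed measures $\bar\mu_j^t=\E[L_j(t,T)\,\delta_X]$.

\begin{lemma}\label{lem:bias}
For $j=1,2$ and all $t,t'$, we have $\|\mu_j^t-\mu_j^{t'}\|\le C|t-t'|$ and $\|\bar\mu_j^t-\mu_j^t\|\le Ch_j^2$.
\end{lemma}

In particular $p_1$ and $p_2$ are continuous. Since $p_2$ is a marginal of $p_1$, it follows that $p_1(t)>0$ implies $p_2(t)>0$. Under $H_0$ the identity $p_2(t)\mu_1^t=p_1(t)\mu_2^t$ holds for almost every $t$, and so by continuity for every $t$. Hence, under $H_0$, $P_1^t=P_2^t$ whenever $p_1(t)>0$.

We will also use the following consequence of \ref{A2} and the boundedness of $p_j$:
\begin{align}\label{eq:weights}
0\le L_j(t,t')=L_j(t',t)\le C/b_j,\qquad \sup_t\E[L_j(t,T)]\le C .
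\end{align}

Now fix $t$ with $p_1(t)>0$, omit it from the superscripts, and write $D_j=\tilde P_j-P_j$.

\begin{prop}\label{prop:local}
Under \ref{A1}--\ref{A3} the following hold.
\begin{itemize}
\item[\textnormal{(1)}] For any $j_1,\ldots,j_m\in\{1,2\}$ and any bounded measurable $f$ on $(\R^{d_X})^m$,
\[
\int f\dd D_{j_1}\cdots\mathrm dD_{j_m}=O_P\Big(\prod_{k=1}^m(nb_{j_k})^{-1/2}\Big).
\]
\item[\textnormal{(2)}] Let $\psi$ be a bounded measurable map from $\R^{d_X}$ to a separable Hilbert space, with covariance operator $\Sigma$ under $P_1$. Then $\sqrt{nb_1}\int\psi\dd D_1$ converges in distribution to a centered Gaussian element with covariance $c(t)\Sigma$.
\end{itemize}
\end{prop}

Substituting $\tilde P_j=P_j+D_j$ in Lemma \ref{lem:core}(1) and applying part (1) gives the finite expansion
\begin{align}\label{eq:expand}
\Theta^2(\tilde P_1,\tilde P_2)=\sum_{k,l=0}^4V_{kl},\qquad V_{kl}=O_P\big((nb_1)^{-k/2}(nb_2)^{-l/2}\big),
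\end{align}
where $V_{kl}=\binom4k\binom4l\Phi\big(D_1^{[k]},P_1^{[4-k]};D_2^{[l]},P_2^{[4-l]}\big)$. Here $V_{00}=\Theta^2(P_1,P_2)$.

\section{Extensions and Future Directions}\label{sec:ext}

Proposition \ref{prop:local} and the projection bound \eqref{eq:sup} hold for any bounded core function, so they may shorten the analysis of other smoothed statistics. They do not cover the unbounded cores allowed in \cite[Proposition 3.2]{bbg}, which are not needed for the cBD.

We have not given a new proof of the local wild bootstrap theorem \cite[Theorem 4.1]{bbg}, because its assertion about power fails as stated. It claims that the power tends to one for every resampling bandwidth with $nh_0^2\to0$. It covers the scheme that replaces each $X_i$ by $X_i+h_0\epsilon_i$, with independent standard Gaussian vectors $\epsilon_i$. Now $\hat\zeta_{a,n}$ depends on the $X_i$ only through the comparisons $|X_r-X_u|\le|X_v-X_u|$, and almost surely these have no ties when $r\ne v$. For fixed $n$ and a fixed number of resamples, the probability that the noise changes any comparison therefore tends to zero with $h_0$. Choose $h_0(n)\le1/n$ so that this probability is at most $1/n$. With probability at least $1-1/n$, every resampled statistic then equals the observed one, and the $p$-value is 1. So the power tends to zero, even for non-singular Gaussian alternatives, which satisfy the hypotheses. We make no claim about the level of that test. It would be interesting to find conditions on the resampling scheme that guarantee both level and power.

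\appendix

\section{Proof of Theorem \ref{thm:cons}}\label{app:cons}

Let $\theta(t)=\Theta^2(P_1^t,P_2^t)$ and $\tilde\theta_n(t)=\Theta^2(\tilde P_1^t,\tilde P_2^t)$, both in $[0,2]$. By the law of large numbers, $n^{-1}\sum_i\theta(T_i)a(T_i)\Pto\zeta_a$. Since $a$ is bounded and the sample is exchangeable, it suffices to show that $\E|\tilde\theta_n(T_n)-\theta(T_n)|\to0$.

Condition on $T_n=t$, where $p_1(t)>0$. The $n$-th observation has weight at most $C/b_j$ in $\tilde P_j^t$, while the others have total weight $n\{p_j(t)+o_P(1)\}$ (see Appendix \ref{app:local}). Deleting it thus changes $\tilde P_j^t$ by $o_P(1)$ in total variation, and changes $\tilde\theta_n(t)$ by $o_P(1)$, since $\Phi$ is bounded and multilinear. The other $n-1$ observations are independent of $T_n$, and by \eqref{eq:expand} the estimate based on them tends to $\theta(t)$ in probability. Bounded convergence completes the proof. \hfill$\Box$

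\section{Proof of Theorem \ref{thm:point}}\label{app:point}

\begin{itemize}
\item[(1)] Under $H_0$ we have $P_1=P_2=:P$, so $V_{00}=V_{10}=V_{01}=0$ by Lemma \ref{lem:core}(2). Since $b_1/b_2\to0$, all the other terms of \eqref{eq:expand} except $V_{20}$ are $o_P((nb_1)^{-1})$. By Lemma \ref{lem:core}(3) and Proposition \ref{prop:local}(2),
\[
nb_1V_{20}=2\,\Big\|\sqrt{nb_1}\int\psi\dd D_1\Big\|_{L^2(P\otimes P)}^2\Dto2\,c(t)\sum_{i\geq 1}\kappa_i\eta_i^2,
\]
where the $\kappa_i$ are the eigenvalues of the covariance operator $\Sigma$ of $\psi$. With $Af=\int f\psi\dd P$ we have $\Sigma=AA^*$, while $A^*A$ is the operator on $L^2(P)$ with kernel $\langle\psi(x),\psi(x')\rangle=3Q_0(x,x';t)$. These have the same non-zero eigenvalues, so $\kappa_i=3\lambda_i$.

\item[(2)] All terms of \eqref{eq:expand} except $V_{00}$ and $V_{10}=4\int Q_1(x;t)\dd D_1(x)$ are $o_P((nb_1)^{-1/2})$. Apply Proposition \ref{prop:local}(2) to the real-valued function $Q_1(\cdot\,;t)$. \hfill$\Box$
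\end{itemize}

\section{Proof of Theorem \ref{thm:U}}\label{app:U}

\subsection{Proof of Theorem \ref{thm:U} (1)}

Clearly $\zeta^*\geq0$. As the weight is almost surely positive, it suffices to show that $\Theta^2(P,Q)=0$ implies $P=Q$ when $P,Q$ have densities $f,g$. This is a case of \cite[Theorem 1]{pan}, with the following direct proof. For $P$-almost every $u$, the two measures agree on $B(u,v)$ for $P$-almost every $v$. If $u$ also lies in the support of $P$, these balls include ones of arbitrarily small positive radius. By Lebesgue's differentiation theorem, $f=g$ almost everywhere on $\{f>0\}$. Both densities integrate to 1, so $P=Q$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:U} (2)}

Call position 0 the \emph{center} and positions $1,\ldots,8$ the \emph{leaves}. For $S\subseteq\{0,\ldots,8\}$ let
\[
g_S=\E[\varphi_n\,|\,W_k,\ k\in S],\qquad \pi_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}g_{S'} .
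\]
Then $\varphi_n=\sum_S\pi_S$ is the Hoeffding decomposition: $\pi_S$ has mean zero in each of its variables, and $\E\pi_S^2\le\E g_S^2$. Let $U_S$ be the average of $\pi_S$ over all ordered tuples of distinct observations. Two summands of $U_S$ are orthogonal unless they use the same set of observations. Hence
\begin{align}\label{eq:hoeff}
\hat\zeta_n^*=\sum_SU_S,\qquad \E U_S^2\le Cn^{-|S|}\,\E g_S^2 .
\end{align}

The key estimate is that, for every non-empty $S$,
\begin{align}\label{eq:sup}
\E\big[\,|\varphi_n|\ \big|\ W_k,\ k\in S\big]\le C\prod_{k\in S\setminus\{\min S\}}b_{j(k)}^{-1}.
\end{align}
Indeed, $|\varphi_n|\le2\ell_1\cdots\ell_8$. By \eqref{eq:weights}, each leaf outside $S$ integrates to at most $C$, and $\ell_k\le C/b_{j(k)}$ for $k\in S\setminus\{\min S\}$. If $0\in S$, no weight remains. Otherwise only $\ell_{\min S}$ remains, and its integral over the center is at most $C$. This proves \eqref{eq:sup}.

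Taking $|S|=1$ shows that $\E|\varphi_n|\le C$. Since $\E g_S^2\le\sup|g_S|\cdot\E|\varphi_n|$, we obtain for every non-empty $S$
\begin{align}\label{eq:all}
\E U_S^2\le\frac Cn\prod_{k\in S\setminus\{\min S\}}\frac1{nb_{j(k)}}\to0 .
\end{align}

It remains to consider $U_\emptyset=\E\varphi_n$. Observe that
\begin{align}\label{eq:form}
\varphi_n=\Phi(\ell_1\delta_{X_1},\ldots,\ell_4\delta_{X_4};\ell_5\delta_{X_5},\ldots,\ell_8\delta_{X_8}).
\end{align}
Given $T_0=t$, integrating out leaf $k$ replaces the $k$-th argument by $\bar\mu_{j(k)}^t$. By Lemma \ref{lem:bias}, this measure is within $C\varepsilon$ of $\mu_{j(k)}^t$, where $\varepsilon=h_1^2+h_2^2$. Therefore
\[
\E\varphi_n=\E\,\Phi\big((\mu_1^T)^{[4]};(\mu_2^T)^{[4]}\big)+O(\varepsilon)=\zeta^*+O(\varepsilon).\tag*{$\Box$}
\]

\subsection{Proof of Theorem \ref{thm:U} (3)}

We use Hall's central limit theorem \cite[Theorem 1]{hall}, which reads as follows. Let $H_n$ be symmetric and square integrable, with $\E[H_n(W_1,W_2)\,|\,W_1]=0$, and let $G_n(w,w')=\E[H_n(W,w)H_n(W,w')]$. If
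\begin{align}\label{eq:hall}
\frac{\E G_n(W_1,W_2)^2+n^{-1}\E H_n(W_1,W_2)^4}{\{\E H_n(W_1,W_2)^2\}^2}\to0,
\end{align}
then $\sum_{i<i'}H_n(W_i,W_{i'})\big/(\frac12n^2\,\E H_n^2)^{1/2}\Dto N(0,1)$.

\paragraph{The negligible terms.} By hypothesis $n^2b_1\varepsilon^4\to0$, and so also $nb_1\varepsilon^2\to0$. We show that $n^2b_1\E U_S^2\to0$ unless $S$ is a pair in $\{1,2,3,4\}$.
\begin{itemize}
\item If $|S|\ge3$, then \eqref{eq:all} gives $n^2b_1\E U_S^2\le C/(nb_1)$.
\item If $S$ consists of two leaves and $\max S\ge5$, then \eqref{eq:all} gives $n^2b_1\E U_S^2\le Cb_1/b_2$.
\item Suppose $S$ contains at most one leaf. In \eqref{eq:form}, condition on the center and write each integrated argument as $\mu_j^t+(\bar\mu_j^t-\mu_j^t)$. Under $H_0$, $\mu_1^t$ and $\mu_2^t$ are multiples of one probability measure. By Lemma \ref{lem:core}(2), a term of the resulting expansion vanishes unless two of its arguments are of another kind. Thus, for every leaf $k$,
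\[
|g_{\{0\}}|\le C\varepsilon^2,\qquad|g_{\{0,k\}}|\le C\varepsilon\,\ell_k .
\]
Integrating over the center gives $|g_\emptyset|\le C\varepsilon^2$ and $|g_{\{k\}}|\le C\varepsilon$. Also $\E\ell_k^2\le C/b_1$. By \eqref{eq:hoeff}, $n^2b_1\E U_S^2\le C(n^2b_1\varepsilon^4+nb_1\varepsilon^2+\varepsilon^2)$ in all four cases.
\end{itemize}
By the symmetry of $\phi'$, the six remaining terms have the same symmetric kernel $H_n=\pi_{\{1,2\}}$. Hence
\begin{align}\label{eq:lead}
n\sqrt{b_1}\;\hat\zeta_n^*=\frac{12\sqrt{b_1}}{n-1}\sum_{i<i'}H_n(W_i,W_{i'})+o_P(1).
\end{align}

\paragraph{The variance.} Let $g=g_{\{1,2\}}$ and
\[
\Gamma(x,x';s)=p_1(s)\,\Phi\big(\delta_x,\delta_{x'},(\mu_1^s)^{[2]};(\mu_2^s)^{[4]}\big)=p_1(s)^3p_2(s)^4Q_0(x,x';s).
\]
By Lemma \ref{lem:bias}, $\Gamma$ is bounded and Lipschitz in $s$, uniformly in $x,x'$. Moreover, replacing each $\mu_j^s$ by $\bar\mu_j^s$ changes it by $O(\varepsilon)$. Integrating over the center $s=t+h_1u$, we get
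\begin{align*}
b_1\,g\big((x,t),(x',t+h_1v)\big)&=\int K_1(u)K_1(u-v)\{\Gamma(x,x';t+h_1u)+O(\varepsilon)\}\dd u\\
&=(K_1*K_1)(v)\,\{\Gamma(x,x';t)+o(1)\},
\end{align*}
uniformly in all variables. Consequently, using Lemma \ref{lem:bias} once more,
\[
b_1\E g^2=\int(K_1*K_1)(v)^2\{\Gamma(x,x';t)+o(1)\}^2\,\mu_1^t(\mathrm dx)\,\mu_1^{t+h_1v}(\mathrm dx')\dd v\dd t\to\mathcal C(K)\sigma^2 .
\]
The difference $H_n-g=g_\emptyset-g_{\{1\}}-g_{\{2\}}$ is bounded, so $b_1\E H_n^2\to\mathcal C(K)\sigma^2$ as well.

To see that $\sigma^2>0$, fix $t$ with $p_1(t)>0$ and let $P=P_1^t$. Since $P$ has a density, $P(B(u,X))$ is uniform on $(0,1)$ when $X\sim P$. So the operator $\Sigma$ of Appendix \ref{app:point} has trace $\int_0^1r(1-r)\dd r>0$. Hence some $\lambda_i$ is positive, and $\iint Q_0^2\dd P\dd P>0$.

\paragraph{Hall's condition.} Applying \eqref{eq:sup} with $S=\{1,2\}$ and with $S=\{1\}$ gives
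\[
\sup|H_n|\le C/b_1,\qquad\sup_w\E|H_n(w,W)|\le C .
\]
It follows that $\sup|G_n|\le C/b_1$ and $\E|G_n|\le C$. Therefore $\E G_n^2\le C/b_1$ and $\E H_n^4\le C/b_1^3$, and the ratio in \eqref{eq:hall} is at most $C\{b_1+(nb_1)^{-1}\}\to0$. By Hall's theorem, \eqref{eq:lead} is asymptotically normal with mean zero and variance $144\cdot\frac12\,\mathcal C(K)\sigma^2$. \hfill$\Box$

\section{Proofs from Section \ref{sec:bounds}}\label{app:bounds}

\subsection{Proof of Lemma \ref{lem:bias}}

The bound in \ref{A1} is an upper limit at each point, so we must first make it uniform in $\delta$. Let $f$ be either density in \ref{A1}, and write $\mu^s=f(x,s)\dd x$. Fix $s$, a unit vector $u$, and a measurable $\omega$ with $|\omega|\le1$. Put $F(\tau)=\int\omega\dd\mu^{s+\tau u}$, which is bounded by $\sup p_j$. By the Cauchy--Schwarz inequality, $\limsup_{\delta\to0}\int|R_\delta|f\dd x<M$ for a constant $M$ that does not depend on the point or the direction. The identity in \ref{A1} then shows that $\langle\nabla_sf,u\rangle$ is integrable in $x$, that $F$ is differentiable, and that for each $\tau$
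\begin{align}\label{eq:taylor}
|F(\tau+\delta)-F(\tau)-\delta F'(\tau)|\le M\delta^2
\end{align}
holds, with strict inequality, for all sufficiently small $\delta\ne0$.

Thus each of the functions $M\tau^2\pm F(\tau)$ lies strictly above its tangent line on a punctured neighborhood of every point. After any affine function is subtracted, it has no local maximum. It therefore lies below its chords, that is, it is convex. A convex function lies above its tangent lines everywhere, so \eqref{eq:taylor} holds for all $\delta$.

Taking $\delta=1$ gives $|F'|\le M+2\sup p_j$. Adding the bounds for $\pm\delta$ gives $|F(\delta)+F(-\delta)-2F(0)|\le2M\delta^2$. On taking suprema over $\omega$, we obtain the Lipschitz bound and
\[
\|\mu^{s+v}+\mu^{s-v}-2\mu^s\|\le2M|v|^2 .
\]
Since $K_j$ is even, $\bar\mu_j^t-\mu_j^t=\frac12\int K_j(v)\{\mu^{s+h_jv}+\mu^{s-h_jv}-2\mu^s\}\dd v$, with $s=t$ or $s=z$. The second claim follows. \hfill$\Box$

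\subsection{Proof of Proposition \ref{prop:local}}\label{app:local}

Put $N_j=nb_j$ and
\[
\hat p_j=\frac1n\sum_{i=1}^nL_j(t,T_i),\qquad\xi_j(W)=L_j(t,T)(\delta_X-P_j),\qquad A_j=\frac1n\sum_{i=1}^n\xi_j(W_i).
\]
Then $D_j=A_j/\hat p_j$ whenever $\hat p_j>0$. By \eqref{eq:weights}, $\E L_j(t,T)^r\le Cb_j^{1-r}$ for $r\geq1$. So $\hat p_j$ has variance $O(1/N_j)$, and by Lemma \ref{lem:bias} it has mean $p_j(t)+O(h_j^2)$. Hence $\hat p_j\Pto p_j(t)>0$. Since $\mu_j=p_j(t)P_j$, we have $\|\E\xi_j\|\le2\|\bar\mu_j-\mu_j\|$. Together with \ref{A3}, these facts give
\begin{align}\label{eq:xi}
\|\E\xi_j\|\le Ch_j^2=o(N_j^{-1/2}),\qquad n^{1-r}\,\E\|\xi_j\|^r\le CN_j^{1-r}\le CN_j^{-r/2}\quad(r\ge2).
\end{align}

\begin{itemize}
\item[(1)] It suffices to show, for all $m$ and all bounded $f$, that
\[
\Big|\E\int f\dd A_{j_1}\cdots\mathrm dA_{j_m}\Big|\le C\prod_{k=1}^mN_{j_k}^{-1/2},
\]
because the square of this integral is an integral of the same form with $2m$ factors. Expand the product as an average over $(i_1,\ldots,i_m)\in\{1,\ldots,n\}^m$. Group the tuples by the partition of $\{1,\ldots,m\}$ that records which indices coincide. A partition with $q$ blocks arises from at most $n^q$ tuples, and different blocks involve independent observations. Its contribution is therefore at most $\sup|f|$ times the product, over its blocks $I$, of
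\[
n^{1-|I|}\,\Big\|\E\bigotimes_{k\in I}\xi_{j_k}(W)\Big\|\le C\prod_{k\in I}N_{j_k}^{-1/2}.
\]
For $|I|=1$ this inequality is the first bound in \eqref{eq:xi}. For $|I|\ge2$ it follows from H\"older's inequality and the second bound with $r=|I|$. The number of partitions depends only on $m$, so the claim follows.

\item[(2)] Since $D_1$ has total mass zero, we may assume that $\int\psi\dd P_1=0$. It suffices to find the limit of
\[
S_n=\sqrt{N_1}\int\psi\dd A_1=\sqrt{b_1/n}\,\sum_{i=1}^nL_1(t,T_i)\psi(X_i)
\]
and then divide by $\hat p_1$. By \eqref{eq:xi}, $\E S_n\to0$. The summands are independent, with norms at most $CN_1^{-1/2}\to0$. For any bounded measurable $F$, Lemma \ref{lem:bias} gives
\begin{align}\label{eq:cov}
b_1\E[L_1(t,T)^2F(X)]=\int K_1(u)^2\Big(\int F\dd\mu_1^{t+h_1u}\Big)\dd u\to p_1(t)^2c(t)\int F\dd P_1 .
\end{align}
Fix an orthonormal basis. By \eqref{eq:cov} and Lindeberg's theorem, the first $m$ coordinates of $S_n$ converge in distribution to those of a centered Gaussian element with covariance $p_1(t)^2c(t)\Sigma$. Now let $F$ be the sum of the squares of the remaining coordinates of $\psi$. The expected squared norm of the corresponding part of $S_n-\E S_n$ is at most the left side of \eqref{eq:cov}. Its upper limit in $n$ is thus at most $C\int F\dd P_1$, which tends to zero as $m\to\infty$. Hence $S_n$ converges in distribution to that Gaussian element. \hfill$\Box$
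\end{itemize}

\end{document}
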